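# Cascades and Internal Partitions in Networks of Bounded Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** An internal partition splits a graph into two non-empty parts so that every vertex has at least half of its neighbors in its own part. DeVos, and Ban and Linial, conjectured that for each $d$ only finitely many $d$-regular graphs have no such partition. This was known for $d\le 4$ and $d=6$. We prove it for $d=5$, the first open case, and for $d=8$. Regularity is not needed: every large graph with degrees in $\{0,\dots,6,8\}$ has an internal partition. We also show that, for every $d\ge3$, a random $d$-regular graph has an exactly balanced internal partition with high probability. Both proofs use the fact that a threshold cascade which is not carried by pivotal players must close many cycles.

## 1 Introduction

Partitions of graphs under degree constraints have been studied in combinatorics, economics and statistical physics (see Bazgan et al. (2010) for a survey). A basic example is the coordination game of Morris (2000) with two equally good actions, in which each agent wants to agree with as many neighbors as possible. The two unanimous profiles are Nash equilibria. The other pure equilibria are the *internal partitions*, also called friendly or satisfactory partitions.

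Some graphs, such as $K_6$ and $K_{5,5}$, have none. DeVos (2009) and Ban and Linial (2016) proposed that such examples are always small.

**Conjecture.** *For every $d$, all but finitely many $d$-regular graphs have an internal partition.*

The cases $d\le2$ are trivial. Shafique and Dutton (2002) settled $d=3,4$, and Ban and Linial (2016) settled $d=6$. To our knowledge no other case was known. For $d=5$, Bärnkopf et al. (2024) treated abelian Cayley graphs and Csóka et al. (2025) treated random graphs.

A second line of work starts from Stiebitz (1996) and restricts the short cycles of the graph: see Kaneko (1998), Diwan (2000), Ma and Yang (2019), Linial and Louis (2020) and Zeng and Zu (2021). It covers random regular graphs, but does not prescribe the sizes of the parts. Balanced partitions with $o(n)$ unsatisfied vertices were found by Ferber et al. (2022) in $G(n,1/2)$ and by Anastos et al. (2024) in graphs of bounded degree. Minzer et al. (2024) removed the unsatisfied vertices in $G(n,1/2)$.

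Our main contribution is a proof of the conjecture for $d=5$ and $d=8$, with no assumption on cycles. We do not settle $d=7$ or $d\ge9$. For these degrees we show that a large counterexample must contain a dense subgraph of bounded size.

A related idea appears in Lelarge (2012), who studied threshold cascades on random graphs. There, the fate of a small seed is decided by the connectivity of the players who switch as soon as one neighbor does. Adapting his term, we call all such players *pivotal*. He used this to describe coexistence when one action is much better than the other. A similar principle holds deterministically in the symmetric game. In a state that no bounded coalition can improve, pivotal players cannot carry a cascade, so a long cascade spans many more edges than a tree.

The paper has two parts. Section 2 states the consequences of our work and gives the heuristic behind them. The second part begins in Section 3 with the two main results, Theorems 4 and 5. They are proved in Sections 4 and 5, and the propositions of Section 2 are deduced in Section 6. Two elementary lemmas are left to the Appendix.

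**Notation:** graphs are finite and simple, with vertex set $V$ and $n=|V|$. We write $d(v)$ for the degree of $v$ and $d_S(v)$ for its number of neighbors in $S$. The number of edges inside $S$ is $e(S)$, and $e(S,T)$ counts the edges between disjoint sets. For a function $\varphi$ on vertices, $\varphi(S)=\sum_{v\in S}\varphi(v)$. We write $\kappa(S)$ for the number of components of $G[S]$, and $\nu(S)$ for its maximum number of vertex-disjoint cycles. An event holds w.h.p. if its probability tends to $1$ as $n\to\infty$.

## 2 Analysis of the symmetric coordination game

### 2.1 Graphs: cohesive and fragile sets

Following Morris (2000), a non-empty set $S$ is *cohesive* if $d_S(v)\ge d(v)/2$ for all $v\in S$. An internal partition is thus a partition into two cohesive sets. We call a set *fragile* if it has no cohesive subset. Subsets of fragile sets are fragile. Put
$$g(v)=1 \text{ if } d(v) \text{ is odd},\qquad g(v)=2 \text{ if } d(v) \text{ is even}.$$

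A fragile set can be emptied by repeatedly removing a vertex which has less than half of its neighbors in the remaining set. This gives a *cascade order*, in which each $v$ has at most $(d(v)-g(v))/2$ later neighbors. Hence
$$e(S)\le \sum_{v\in S}\frac{d(v)-g(v)}2\qquad\text{for every fragile } S. \tag{1}$$

### 2.2 Coexistence for small degrees

**Proposition 1.** *There is $n_0$ such that every graph with at least $n_0$ vertices and all degrees in $\{0,1,\dots,6,8\}$ has an internal partition.*

This covers all large graphs of maximum degree at most $6$. For regular graphs it gives two new cases.

**Corollary 2.** *All but finitely many $5$-regular graphs, and all but finitely many $8$-regular graphs, have an internal partition.*

### 2.3 Coexistence in random networks

**Proposition 3.** *For every fixed $d\ge3$, a uniformly random $d$-regular graph on $n$ vertices has w.h.p. an internal partition with parts of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$.*

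### 2.4 A heuristic count

This subsection is not used in the proofs.

Suppose that a large $5$-regular graph has no internal partition. Some states then lie on the border between the two unanimous profiles: after changing at most one vertex, a cascade leads to either profile. Take such a state with the fewest discordant edges. Let $X$ and $Y$ be suitable initial segments of the two cascades.

Pivotal players cannot carry these cascades, because three connected pivotal players could switch together and lower the number of discordant edges. More generally, a player must need on average at least $3/2$ switched neighbors. So $X$ and $Y$ each span about $3/2$ edges per vertex, or more.

Each step of either cascade removes a discordant edge. Yet running both cascades, while staying on the border, cannot give a better state. This forces about $(|X|+|Y|)/2$ edges between $X$ and $Y$.

Thus $X\cup Y$ spans about $2$ edges per vertex, or more. Any excess over $2$ would contradict (1), since small sets turn out to be fragile. For $d=8$ the same count gives $3$, which is again exactly the bound in (1). Section 4.4 provides the missing excess in both cases.

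## 3 General model and main results

Our first theorem allows arbitrary bounded degrees.

**Theorem 4.** *For every $\Delta$ there is $N$ with the following property. If $G$ has maximum degree at most $\Delta$, at least $N$ vertices and no internal partition, then some set $S$ of at most $N$ vertices satisfies*
$$e(S)>|S|+g(S).$$

In particular, $S$ spans more than $2|S|$ edges, and more than $3|S|$ edges if all degrees are even.

**Theorem 5.** *For every $d\ge3$ there is $c>0$ such that a uniformly random $d$-regular graph on $n$ vertices has w.h.p. the following property. For every integer $s$ with $|s-n/2|\le cn$, it has an internal partition with a part of size exactly $s$.*

## 4 Proof of Theorem 4

### 4.1 Sketch of the proof

We minimize a slightly tilted cut size over partitions whose two sides are fragile, up to one vertex. Optimizing over partitions into degenerate sets is the method of Stiebitz (1996). Our addition is to follow the two cascades out of the optimum for a long time. We show that they are joined by many edges (Lemma 7) and that neither is tree-like (Lemmas 8 and 9). Lemma 10 then makes the count of Section 2.4 strict.

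Throughout the section $G$ has maximum degree at most $\Delta$, where $\Delta\ge2$, and has no internal partition. The constants are chosen in this order:

- $\varepsilon\in(0,1)$ is small in terms of $\Delta$;
- $\theta\le\varepsilon/(80\Delta)$ is the inverse of an integer, and $R=8\Delta/\theta^2$;
- $z$ is given by Lemma 8;
- $k$ is large in terms of all of these, and $n$ is large in terms of $k$.

### 4.2 A lemma for fragile sets

Let $H(S)=e(S,V\setminus S)$. Call $S$ *critical* if $S$ is fragile and $V\setminus(S\cup\{u\})$ is fragile for some $u\notin S$. The first two parts of the next lemma are standard; see Ban and Linial (2016).

**Lemma 6.**

(i) *For every $S$, either $S$ or $V\setminus S$ is fragile.*

(ii) *If $V\setminus S$ is fragile, then $|S|\ge n/(\Delta+1)$. Hence every smaller set is fragile.*

(iii) *Let $S_0\subset\dots\subset S_t$, with $t\ge1$, be a chain that grows by one vertex at each step. If $S_0$ and $V\setminus S_t$ are fragile, then some $S_i$ is critical.*

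*Proof.* (i) Otherwise there is a cohesive set $K$ whose complement contains a cohesive set. Let $K'$ be the union of all cohesive subsets of $V\setminus K$. It is cohesive. By maximality, each $v\notin K\cup K'$ has $d_{K'}(v)<d(v)/2$. So $V\setminus K'$ is cohesive too, and we have an internal partition.

(ii) Removing the vertices of $V\setminus S$ in a cascade order lowers the cut by at least one at each step. Thus $n-|S|\le H(S)\le\Delta|S|$. The second statement follows from (i).

(iii) Take the largest $i<t$ with $S_i$ fragile. Then $V\setminus S_{i+1}$ is fragile, by assumption if $i+1=t$ and by (i) otherwise. ∎

### 4.3 The critical set of least energy

Critical sets exist, by Lemma 6(iii) applied to a chain from $\emptyset$ to $V$. Let $A$ be a critical set minimizing
$$\Phi(S)=H(S)-\theta|S|.$$
Put $B=V\setminus A$, and fix $u\in B$ with $B\setminus\{u\}$ fragile. We call $A$ and $B$ the *sides*. By Lemma 6(ii), each has at least $n/(\Delta+1)-1$ vertices.

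Give $A$ a cascade order. Order $B$ by putting $u$ first, followed by a cascade order of $B\setminus\{u\}$. A *prefix* is an initial segment, possibly empty, of one of these two orders.

Let $b(v)$ be the number of earlier neighbors of $v$ on its own side. Let the *margin* $m(v)$ be the number of neighbors of $v$ on its own side minus the number on the other side. By the definition of a cascade order,
$$m(v)\le 2b(v)-g(v)\qquad(v\ne u). \tag{2}$$
Since $m(u)+g(u)\le\Delta+2$, every prefix $P$ satisfies
$$2e(P)=2b(P)\ge m(P)+g(P)-\Delta-2. \tag{3}$$

Put $\mu=m+\theta$ on $A$ and $\mu=m-\theta$ on $B$. For $X$ contained in one side, let
$$f(X)=\mu(X)-2e(X).$$
This is the change in $\Phi$ when $X$ changes sides. More generally, for $X\subset B$ and $Y\subset A$,
$$\Phi\big((A\setminus Y)\cup X\big)-\Phi(A)=f(X)+f(Y)+2e(X,Y). \tag{4}$$
By (3) and $\theta\le1/2$, every prefix satisfies
$$f(P)\le-|P|/2+\Delta+2. \tag{5}$$

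**Lemma 7.** *Let $X$ be contained in one side, with $|X|+1<n/(\Delta+1)$. There is a prefix $P$ of the other side such that*
$$f(X)+f(P)+2e(X,P)\ge-3\Delta\qquad\text{and}\qquad|P|\le10\Delta(|X|+1).$$

*Proof.* Suppose first that $X\subset A$. As $P$ runs through the prefixes of $B$, the sets $(A\setminus X)\cup P$ form a chain from $A\setminus X$ to $V\setminus X$. Both $A\setminus X$ and $X$ are fragile. By Lemma 6(iii), one of these sets is critical, so its energy is at least $\Phi(A)$. Now (4) gives the first inequality.

Suppose next that $X\subset B$, and put $X'=X\cup\{u\}$. As $P$ runs through the prefixes of $A$, the sets $(A\setminus P)\cup X'$ form a chain between $X'$ and $A\cup X'$. The set $X'$ is fragile by Lemma 6(ii), and $B\setminus X'$ is fragile by the choice of $u$. Hence $f(X')+f(P)+2e(X',P)\ge0$ for some $P$. The first inequality follows, because $f(X')\le f(X)+\Delta$ and $e(X',P)\le e(X,P)+\Delta$.

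In both cases $f(X)+2e(X,P)\le(3\Delta+1)|X|$. With (5) this gives $|P|/2\le(3\Delta+1)|X|+4\Delta+2$, which implies the second inequality. ∎

**Lemma 8.** *There is a set $Z\ni u$, of size at most $z=z(\Delta,\theta,R)$, such that $f(X)\ge0$ whenever $X$ is contained in one side, avoids $Z$ and has at most $R$ vertices.*

*Proof.* Put $t=(4\Delta+3)/\theta$ and $J=10\Delta(tR+1)$. Let $Z_0$ consist of the first $J$ vertices of each side and all their neighbors. Call $X$ *bad* if it is contained in one side, avoids $Z_0$, has at most $R$ vertices and satisfies $f(X)<0$. Since $f$ takes values in $\theta\mathbb Z$, a bad set has $f(X)\le-\theta$.

Suppose that one side contains $t$ disjoint bad sets, with union $X$. Then $f(X)\le-4\Delta-3$. The prefix $P$ given by Lemma 7 has at most $J$ vertices, so $e(X,P)=0$. By (5), $f(X)+f(P)\le-3\Delta-1$, which contradicts Lemma 7.

We obtain $Z$ by adding to $Z_0$ a maximal family of disjoint bad sets. Then $|Z|\le2J(\Delta+1)+2tR$. ∎

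Applied to single vertices, the lemma gives $m\ge0$ on $A\setminus Z$ and $m\ge1$ on $B\setminus Z$. By (2), we have $b\ge1$ outside $Z$. The earliest vertex of a component of a prefix has $b=0$, so
$$\kappa(P)\le z\qquad\text{for every prefix } P. \tag{6}$$

**Lemma 9.** *Every set $X$ contained in one side satisfies*
$$\mu(X)-2|X|+2\kappa(X)-2\nu(X)\ge-\tfrac12\theta^2|X|-(\Delta+1)Rz.$$

*Proof.* Take $\nu(X)$ disjoint cycles, remove one edge from each, and extend the resulting paths to a maximal forest of $G[X]$. This forest has $|X|-\kappa(X)$ edges. By Lemma 14, deleting at most $\Delta|X|/R$ of them leaves trees with at most $R$ vertices. Let $X_1,X_2,\dots$ be their vertex sets.

A deleted edge lies on at most one of the chosen cycles, and a chosen cycle with no deleted edge lies inside one $X_i$. Therefore
$$\sum_i e(X_i)\ge|X|-\kappa(X)+\nu(X)-2\Delta|X|/R.$$
At most $z$ of the sets $X_i$ meet $Z$, and these have $f(X_i)\ge-(\Delta+1)R$. The others have $f(X_i)\ge0$. Thus $\mu(X)-2\sum_i e(X_i)\ge-(\Delta+1)Rz$. Combine the two bounds and use $4\Delta/R=\theta^2/2$. ∎

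### 4.4 Proof of the density bound

For $X$ contained in one side, define
$$\psi(X)=e(X)-\tfrac12f(X)-|X|-g(X)=2e(X)-\sum_{v\in X}\Big(\tfrac12\mu(v)+1+g(v)\Big). \tag{7}$$
If $X$ and $P$ are as in Lemma 7 and $S=X\cup P$, then
$$e(S)-|S|-g(S)\ge\psi(X)+\psi(P)-2\Delta. \tag{8}$$
By (3), every prefix satisfies
$$\psi(P)\ge m(P)-\tfrac12\mu(P)-|P|-\Delta-2. \tag{9}$$
On $A$ we have $m=\mu-\theta$. So (9), (6) and Lemma 9 give
$$\psi(P)\ge-2\theta|P|-K\qquad\text{for every prefix } P \text{ of } A, \tag{10}$$
where $K$ depends only on $\Delta$, $R$ and $z$. On $B$ we obtain a gain that does not shrink with $\theta$.

**Lemma 10.** *Let $U$ be the prefix of $B$ of size $k$. Some $X\subset U$ has $\psi(X)\ge\varepsilon k$.*

*Proof.* Suppose not. Implied constants in $O(\cdot)$ depend only on $\Delta$. Terms independent of $k$ are absorbed by taking $k$ large. Put $w=m-2$. Lemma 9 gives
$$w(X)+2\kappa(X)-2\nu(X)\ge\theta|X|-\theta^2k\qquad(X\subset U). \tag{11}$$

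*Step 1: there are few disjoint cycles.* By (9), $\psi(U)\ge w(U)/2-\Delta-2$. Hence $w(U)\le3\varepsilon k$. Taking $X=U$ in (11) and using (6), we get
$$\nu(U)=O(\varepsilon k),\qquad w(U)\ge-\varepsilon k,\qquad\psi(U)\ge-\varepsilon k.$$

*Step 2: there are few leaves.* Let $L$ be the set of vertices of $U\setminus Z$ with degree at most $1$ in $G[U]$. Each has $m\ge1$, and so $\mu/2+1+g\ge9/4$. Deleting $L$ removes at most $|L|$ edges. By (7), $\psi(U\setminus L)\ge\psi(U)+|L|/4$. Hence $|L|\le8\varepsilon k$.

*Step 3: few vertices have a large margin.* Call a vertex *solid* if $w\ge1$. By (2), a solid vertex other than $u$ has $b\ge2$. Starting from $G[U]$, repeatedly delete a solid vertex which is not a cut vertex of the current graph, for as long as possible. Let $t$ be the number of deletions and $X$ the remaining set.

We have $\kappa(X)\le z$ and $w(X)\le3\varepsilon k-t$. So (11) gives $t=O(\varepsilon k)$.

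Direct the edges of $G[X]$ from earlier to later vertices. At most $\Delta t$ vertices have lost a neighbor. Thus $G[X]$ has $O(\varepsilon k)$ vertices of in-degree $0$, and $O(\varepsilon k)$ vertices of degree at most $1$. Also $\nu(X)\le\nu(U)=O(\varepsilon k)$. By Lemma 15, it has $O(\varepsilon k)$ cut vertices of in-degree at least $2$.

Every solid vertex of $X$ is a cut vertex, and all but $O(\varepsilon k)$ of them have in-degree at least $2$. Hence $U$ contains $O(\varepsilon k)$ solid vertices.

*Step 4: the tilt gives a contradiction.* By (3) and Step 1,
$$2e(U)\ge w(U)+3k-\Delta-2\ge(3-2\varepsilon)k.$$
By Step 3, the non-solid vertices of $U$ span at least $3k/2-O(\varepsilon k)$ edges. We fix $\varepsilon=\varepsilon(\Delta)$ so that this is at least $5k/4$.

In the graph they induce, let $Y$ be the union of the components that contain a cycle. The other components have fewer edges than vertices, so $e(Y)\ge k/4$ and $|Y|\ge k/(2\Delta)$. Moreover $w(Y)\le0$ and $\kappa(Y)\le\nu(Y)$. Now (11) gives
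$$0\ge\theta k\Big(\frac1{2\Delta}-\theta\Big)>0,$$
a contradiction. ∎

To finish, take $X$ from Lemma 10 and then a prefix $P$ of $A$ from Lemma 7, so that $|P|\le20\Delta k$. By (8) and (10), the set $S=X\cup P$ satisfies
$$e(S)-|S|-g(S)\ge\varepsilon k-40\Delta\theta k-K-2\Delta\ge\varepsilon k/2-K-2\Delta>0.$$
Its size is at most $(20\Delta+1)k$, which depends only on $\Delta$. This proves Theorem 4. ∎

## 5 Proof of Theorem 5

Fix $d\ge3$, and in this section let $R=16(d+1)$. A random $d$-regular graph has w.h.p. the following two properties.

- **(P1)** For any fixed $r$, all but $o(n)$ balls of radius $r$ induce trees.
- **(P2)** For some $\delta=\delta(d)>0$, every set $S$ with $|S|\le\delta n$ has $e(S)\le\frac{17}{16}|S|$.

Both follow from first moments in the configuration model, which is simple with probability bounded away from zero (Bollobás, 2001). For (P1), the expected number of cycles of each fixed length is bounded. For (P2), the expected number of violating sets of size $j$ is at most $(en/j)^j2^{dj}(2j/n)^{17j/16}$, and the sum over $j\le\delta n$ is $o(1)$ for small $\delta$.

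We fix such a graph $G$. All further randomness belongs to our construction.

### 5.1 Switches

Mark each path on three vertices independently with probability $1/2$. A marked path is a *switch* if no other marked path is within distance $4$ of it and the vertices within distance $2$ of it induce a tree. Its $3d-4$ outside neighbors are its *ports*.

Let $G'$ be obtained by deleting the vertices of all switches. In $G'$, ports have degree $d-1$, are pairwise non-adjacent, and have no common neighbors.

Consider a coloring of $G'$ by $+$ and $-$. A set is *improving* if reversing its colors lowers the number of bichromatic edges of $G'$. A port is *tied* if it has equally many neighbors of each color in $G'$, which is possible only for odd $d$. The *type* of a port is "tied" in that case, and its color otherwise.

A vertex is *content* if it agrees with at least half of its neighbors in $G$. A *state* of a switch is a coloring of its three vertices which makes them content once each tied port is recolored like its neighbor in the switch. The available states depend only on the types of the ports. At least one exists: minimize the number of bichromatic edges among the two path edges and the edges to untied ports.

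**Lemma 11.** *If $G'$ has no improving set of size at most $2$, then every choice of states makes all vertices of $G$ content.*

*Proof.* Vertices of switches are content by definition. An untied port agrees with a strict majority of its $d-1$ neighbors in $G'$, so it is content in $G$. A tied port is content because it agrees with its neighbor in the switch.

Any other vertex $x$ was content before the recoloring and is adjacent to at most one port $y$. Recoloring a tied port does not change the cut of $G'$. So if recoloring $y$ left $x$ discontent, the set $\{x,y\}$ would have been improving. ∎

**Lemma 12.** *Suppose that the port types of a switch are i.i.d., with $+$ and $-$ equally likely, and that its state is uniform among those available. There is $a\in\{0,2,d-1\}$, depending only on $d$ and the law of the types, with the following property. For each $j\in\{\pm a,\pm(a+1)\}$, with probability at least $\rho=4^{-3d}/8$, passing to some available state changes the number of $+$ vertices by $j$.*

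*Proof.* Write the path as $x_1x_2x_3$. The *sum* at $x_i$ is the sum of the signs of its ports. There are at most $8$ states. So for each of the differences $a$ and $a+1$, it suffices to give a pattern of types of probability at least $4^{-3d}$ with two states realizing that difference.

If $d$ is even, take sum $-1$ at $x_1$ and all other ports $+$. The states $(+,+,+)$ and $(-,+,+)$ differ by $1$. Take $a=0$.

If $d$ is odd and ties have probability at least $1/2$, take all ports tied. The states $(+,+,+)$, $(-,+,+)$ and $(-,-,+)$ have successive differences $d$ and $d-1$. Take $a=d-1$.

If $d$ is odd and ties have probability less than $1/2$, each sign has probability at least $1/4$, and we use patterns without ties. With sums $0,1,0$, the states $(+,+,+)$ and $(-,-,-)$ differ by $3$. With sums $0,-1,d-1$, the states $(+,+,+)$ and $(-,-,+)$ differ by $2$. Take $a=2$. ∎

### 5.2 Small defects cause small cascades

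The next lemma plays the role of Lemma 9. It uses the fact that small subsets of a sparse random graph split into bounded pieces, as in Janson and Thomason (2008).

**Lemma 13.** *Let $\eta\le\delta/(8dR)$. Suppose that a coloring of $G'$ has at most $\eta n$ connected improving sets of size at most $R$. By recoloring at most $4\eta dRn$ vertices, one can reach a coloring with no improving set of size at most $2$.*

*Proof.* Repeatedly reverse an improving set of size at most $2$. After $j\le\delta n/2$ steps, let $S$ be the set of vertices whose color differs from the initial one. Then $|S|\le2j$, and the cut has dropped by at least $j$.

We split $S$ into connected pieces of size at most $R$. Components of $G'[S]$ of size at most $R$ are kept whole. In a larger component $C$, by (P2), at most $|C|/16+1$ edges lie outside a spanning tree. We cut that tree by Lemma 14. In total, at most
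$$\Big(\frac1{16}+\frac{d+1}R\Big)|S|=\frac{|S|}8$$
edges join different pieces.

The effect of reversing $S$ differs from the sum of the effects of reversing each piece alone by at most $2$ per such edge. At most $\eta n$ pieces are improving, and each gains at most $dR$. Therefore
$$j\le\eta dRn+|S|/4\le\eta dRn+j/2.$$
So $j\le2\eta dRn\le\delta n/4$, and the procedure stops within $2\eta dRn$ steps. ∎

### 5.3 A balanced starting point

We use a symmetric random recoloring process, as Anastos et al. (2024) do, but we move sets rather than single vertices.

Color $G'$ uniformly at random. In each round, activate every connected set of at most $R$ vertices independently with probability $1/2$. Reverse an activated set if it is improving and no other activated set is within distance $1$ of it in $G'$.

Each connected improving set of size at most $R$ is reversed with probability at least some $p=p(d)>0$. The gains of simultaneous reversals add up, and the total gain is at most $dn/2$. So for any $\eta>0$ there is a deterministic time $t\le d/(p\eta)$ at which the expected number of such sets is at most $\eta n/2$. Stop at that time, and give each switch an independent uniform state.

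By symmetry, each vertex of $G$ is now $+$ with probability $1/2$. Its color depends only on random choices within a distance bounded in terms of $d$ and $\eta$.

Consider a path $Q$ on three vertices whose ball of a sufficiently large fixed radius is a tree. It is a switch with a probability $\beta>0$ that depends only on $d$. Conditioning on this event fixes the marks within distance $4$ of $Q$. The remaining relevant choices are made independently in the isomorphic branches hanging from the ports. So the port types are i.i.d. and symmetric in sign, with a law that does not depend on $Q$.

Put $c=\beta\rho/10$. By (P1) and Lemma 12, for each $j\in\{\pm a,\pm(a+1)\}$ the expected number of switches allowing the change $j$ is at least $10cn$. Since $c$ does not depend on $\eta$, we may take
$$\eta=\min\Big\{\frac{\delta}{8dR},\frac{c}{12d^2R}\Big\}.$$

These counts, and the number of $+$ vertices, are sums of $O(n)$ indicators, each independent of all but boundedly many others. Their variances are $O(n)$. By the inequalities of Chebyshev and Markov, some outcome has the following three properties:

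- the number of $+$ vertices is within $cn$ of $n/2$;
- each change $j\in\{\pm a,\pm(a+1)\}$ is allowed by at least $9cn$ switches;
- the coloring of $G'$ at time $t$ satisfies the hypothesis of Lemma 13.

Apply Lemma 13 to that coloring of $G'$. Each recolored vertex affects the port types of at most one switch. Give the affected switches arbitrary new states and keep the other states. A switch and its ports have $3d-1$ vertices, so at most $12d^2R\eta n\le cn$ colors change in $G$.

The number of $+$ vertices is now within $2cn$ of $n/2$, and each change $j$ is still allowed by at least $8cn$ switches. Two unused switches, making the changes $\pm(a+1)$ and $\mp a$, alter that number by $\pm1$. So any $s$ with $|s-n/2|\le cn$ can be reached using at most $6cn$ distinct switches. By Lemma 11, the result is an internal partition. ∎

## 6 Proof of Propositions 1 and 3

Let $N$ be given by Theorem 4 for $\Delta=8$, and put $n_0=9N+1$. Suppose that $G$ is as in Proposition 1 and has no internal partition. Theorem 4 gives a set $S$ with $|S|<n/9$ and $e(S)>|S|+g(S)$. This set is fragile by Lemma 6(ii).

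For odd degrees up to $5$ and even degrees up to $8$, we have $(d(v)-g(v))/2\le1+g(v)$. So (1) gives $e(S)\le|S|+g(S)$, a contradiction. This proves Proposition 1 and Corollary 2.

Proposition 3 is the case $s=\lfloor n/2\rfloor$ of Theorem 5. ∎

## 7 Conclusions

We have studied coexistence in the symmetric coordination game through the cascades that could destroy it. Starting from a state that bounded coalitions can rarely improve, a long cascade must close many cycles. Random regular graphs have too few cycles for this, and so they have equilibria of every size near $n/2$. In an arbitrary graph without coexistence, two opposite cascades together produce a small dense subgraph. For degrees in $\{0,\dots,6,8\}$ this subgraph contains a cohesive set, which is impossible.

We have not tried to optimize $n_0$. The smallest remaining case of the conjecture is $d=7$. There our argument would need more than $3$ edges per vertex, while Theorem 4 guarantees only more than $2$.

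## A Appendix

### A.1 Cutting a forest

**Lemma 14.** *A forest on $x$ vertices with maximum degree at most $\Delta$ can be cut into trees of at most $R$ vertices by deleting at most $\Delta x/R$ edges.*

*Proof.* Root a tree with more than $R$ vertices, and take a lowest vertex whose subtree has more than $R$ vertices. One of its children has a subtree of size between $R/\Delta$ and $R$. Detach that subtree and repeat. Each deletion sets aside at least $R/\Delta$ vertices. ∎

### A.2 Counting cut vertices

**Lemma 15.** *Let $F$ be a graph of maximum degree at most $\Delta$ on an ordered vertex set, with edges directed from earlier to later vertices. Suppose that $F$ has $s$ vertices of in-degree $0$, has $\ell$ vertices of degree at most $1$, and has at most $\nu$ vertex-disjoint (undirected) cycles. Then at most $s+3\ell+5\Delta\nu$ cut vertices have in-degree at least $2$.*

*Proof.* Call a block *cyclic* if it contains a cycle, and let $q$ be the number of cyclic blocks. Root each tree of the forest of blocks and cut vertices, and process the blocks from the roots down. A block meets earlier blocks only in its parent cut vertex, which lies in at most $\Delta$ blocks. So the blocks can be colored with $\Delta$ colors in such a way that blocks of the same color are disjoint. Hence $q\le\Delta\nu$.

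A leaf of this forest is a cyclic block or a bridge with an endpoint of degree $1$. So there are at most $q+\ell$ leaves. In any forest, the nodes of degree at least $3$ have total degree at most three times the number of leaves. The cyclic blocks therefore contain at most $2q+3(q+\ell)\le5\Delta\nu+3\ell$ cut vertices.

Every other cut vertex is incident only with bridges. Contract all edges that are not bridges. This gives a directed forest in which each such vertex is a node with unchanged in-degree. A forest has no more edges than nodes, so it has at least as many nodes of in-degree $0$ as nodes of in-degree at least $2$. The earliest vertex in a node of in-degree $0$ has in-degree $0$ in $F$. Hence at most $s$ of these remaining cut vertices have in-degree at least $2$. ∎
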